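\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\renewcommand{\paragraph}[1]{{\medskip\par\noindent\bf #1.}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bits}[1]{\{0,1\}^{#1}}
\newcommand{\case}[1]{\smallskip\noindent{\bf #1.}~}

\title{The Optimal Rate of Collision-Resistant Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A cryptographic hash function is assembled from calls to a small
primitive, and one wants as few calls as the desired security allows.
Stam conjectured in 2008, and Steinberger, Sun and Yang later proved,
that if $r$ calls to a primitive with $n$-bit inputs are used to remove
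$m$ bits, then about $2^{(nr-m)/(r+1)}$ queries suffice to find a
collision. Matching constructions were known only for a few small values
of $r$. We give one for every $r$.

The construction is a chain in which each call sees only half of the
running state. The primitive may be a random function, a random
permutation or an ideal cipher, provided its output has at least as many
bits as the security sought. We lose a factor polynomial in $n$ when $r$
is fixed, and never more than $2^{O(\sqrt{n\lg n})}$. In particular, the
optimal cost of birthday-secure hashing with a two-to-one compression
function is $2/3$ of a call per block.

The proof carries the P\v{a}tra\c{s}cu--Thorup analysis of simple
tabulation over to tables that are probed by an adversary.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\newpage

\section{Introduction}

A basic question in symmetric cryptography is how much \emph{work} must
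be spent to obtain a given level of \emph{security}.

Hash functions are built from a primitive of fixed size, such as a block
cipher or a permutation, and their cost is counted in calls to that
primitive. The classical design of Merkle~\cite{Mer89} and
Damg{\aa}rd~\cite{Dam89} keeps a running state and passes all of it to
the next call. To withstand $2^\kappa$ queries the state needs $2\kappa$
bits, so a primitive with $n$-bit inputs has room for $n-2\kappa$ message
bits. Merkle trees and sponges~\cite{BDPV08} pay the same price. The
known attacks, however, only rule out more than $n-\kappa$ bits per call.
For the usual two-to-one compression function, the two figures differ by
a factor $3/2$. For $\kappa\ge n/2$, the classical design has no room for
the message at all.

We close this gap with the following scheme, which we call a
\emph{chain}. The message is $(u_1,x_1,\dots,x_r)$, where $u_1$ has
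$\kappa$ bits and each $x_i$ has $n-\kappa$ bits. Call number $i$ has
input $(u_i,x_i)$, and from its answer we derive two $\kappa$-bit strings
$y_i$ and $z_i$. Starting from $y_0=0$, we set
\begin{equation}\label{eq:chain}
  u_{i+1} = y_{i-1}\oplus z_i ,
\end{equation}
and the digest is $(u_{r+1},y_r)$. Thus the state $(u_i,y_{i-1})$ still
has $2\kappa$ bits, but the primitive is shown only the first half.

There are two versions. In the \emph{xor chain}, $(y_i,z_i)$ is simply
the answer of a random function with $2\kappa$ output bits. In the
\emph{polynomial chain}, we use only $\kappa$ bits of the answer. They
determine $y_i$, and $z_i$ is the value at $y_i$ of a polynomial whose
coefficients are read from $(u_i,x_i)$.

The difficulty is that an adversary with nearly $2^\kappa$ queries finds
plenty of collisions in the visible half of the state. One query then
serves many messages, and a query made early can become part of a message
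much later. Hence the digests that the adversary can compute are far from
independent.

\paragraph{The model}
A \emph{primitive} has $n\ge 2$ input bits and $b$ output bits. It is
either a uniformly random function, or an ideal cipher with $b$-bit
blocks and $(n-b)$-bit keys. A cipher may be queried in both directions,
and the case $b=n$ is a random permutation. The adversary has unlimited
computing power and makes at most $q$ adaptive queries. As usual, we say
that it \emph{finds a collision} if two distinct messages have the same
digest and all queries needed to hash them have been made.

\paragraph{Stam's bound}
Consider a function from $m+s$ bits to $s$ bits that makes $r$ calls.
Following attacks by Black, Cochran and Shrimpton~\cite{BCS05} and by
Rogaway and Steinberger~\cite{RS08a}, Stam~\cite{Sta08} conjectured that
$O(r\,2^{(nr-m)/(r+1)})$ queries always find a collision with constant
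probability. Steinberger~\cite{Ste10} proved some cases, and Steinberger,
Sun and Yang~\cite{SSY12} proved the conjecture in general. Together with
the birthday attack, this gives an attack with $O(r2^\sigma)$ queries,
where
\begin{equation}\label{eq:sigma}
  \sigma=\min\left\{\frac s2,\ \frac{nr-m}{r+1}\right\}.
\end{equation}

It has remained open whether this bound can be attained in general. To
our knowledge, its second term has only been matched in isolated cases
with few calls:
\begin{itemize}
\item Stam~\cite{Sta08} gave constructions with one and two calls. Lee
  and Steinberger~\cite{LS10} analyzed his single-call polynomial
  construction against adaptive adversaries.

\item Shrimpton and Stam~\cite{SS08}, and Rogaway and
  Steinberger~\cite{RS08b}, hash $2n$ bits to $n$ bits with three calls
  to length-preserving primitives, with security close to $2^{n/2}$.
  For hashing $3n$ bits to $2n$ bits with five and six permutation calls,
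  the exponents proved in~\cite{RS08b} are $0.55n$ and $0.63n$, while
  \eqref{eq:sigma} allows $2n/3$ and $5n/7$.

\item For compression functions from two $b$-bit blocks to one, reaching
  $\sigma=b/2$ on $\ell$ blocks requires $r\ge(2\ell-1)/3$. Dodis,
  Khovratovich, Mouha and Nandi~\cite{DKMN21} attained this for $\ell=5$.
  Andreeva, Bhattacharyya and Roy~\cite{ABR21} proposed a tree mode,
  known as ABR, that meets the count at every height. Dhar, Dodis and
  Nandi~\cite{DDN22} found serious gaps in its proof. They gave a new
  proof for $\ell=11$, which yields $0.7$ calls per block when iterated,
  and left the general case open.
\end{itemize}

\subsection{Our results}

All our results follow from one concentration bound. It replaces the
probabilistic analysis of a hashing mode by a deterministic count of the
solutions to a small system of equations.

\paragraph{Attaining Stam's bound}
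Our main result is that \eqref{eq:sigma} is the right exponent.

\begin{theorem}\label{thm:main}
Let $m,s,r\ge 1$, define $\sigma$ by \eqref{eq:sigma}, and consider any
primitive with $n$ input bits and $b\ge\sigma$ output bits. There is an
explicit function from $m+s$ bits to $s$ bits, making $r$ calls to the
primitive, for which $q$ queries find a collision with probability at
most
\[
  \frac{q}{2^{\sigma-\delta}},\qquad\text{where }
  \delta=O\big(\min\{\,r\lg n,\ \sqrt{n\lg n}\,\}\big).
\]
\end{theorem}

The hidden constant is absolute. For fixed $r$, the theorem is within a
factor polynomial in $n$ of the attack. For any $r=2^{o(n)}$, it
determines the best possible exponent up to $o(n)$. The condition
$b\ge\sigma$ is automatic for length-preserving primitives, and whenever
the digest has at most two blocks.

For example, five and six permutation calls hash $3n$ bits to $2n$ bits
with exponents $2n/3-O(\lg n)$ and $5n/7-O(\lg n)$. On long messages, a
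permutation can absorb $n-\kappa$ bits per call with security
$2^{\kappa-o(n)}$, for every $\kappa<n$. An ideal cipher with $b$-bit keys
and blocks gives a double-length hash function with one call per block
and security $2^{b-o(b)}$. For comparison, MDC-2 makes two calls per
block, and the bound proved for it in~\cite{Ste07} is about $2^{3b/5}$.

\paragraph{The birthday bound}
When the answers are long enough, no multiplication is needed, and the
collision probability is quadratic in $q$.

\begin{theorem}\label{thm:xor}
Let $1\le\kappa<n$. Consider the xor chain with
$(y_i,z_i)=f_i(u_i,x_i)$, where $f_1,\dots,f_r$ are independent random
functions from $n$ bits to $2\kappa$ bits. Then $q$ queries find a
collision with probability at most $(15nr)^{8r}\,q^2/2^{2\kappa}$.
\end{theorem}

Take $n=2b$ and $\kappa=b/2$. The chain then hashes $(3r+1)/2$ blocks.
For every fixed $\ell$, we thus hash $\ell$ blocks with the optimal
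$\lceil(2\ell-1)/3\rceil$ calls, and the collision probability is
$b^{O(1)}q^2/2^b$. For long messages, fix an odd $r\ge 1/\eps$ and iterate
the chain in the manner of Merkle and Damg{\aa}rd. Each iteration removes
$(3r-1)/2$ blocks, and every collision contains a collision of the chain.
So $\ell$ blocks cost at most $(2/3+\eps)\ell+r$ calls, and the bound of
Theorem~\ref{thm:xor} holds regardless of $\ell$. By Stam's bound, the
constant $2/3$ cannot be lowered.

\paragraph{Tree hashing}
The method also applies to the ABR mode, which is defined in
Section~\ref{sec:tree}.

\begin{theorem}\label{thm:abr}
Let $b$ be even. Consider the ABR mode on a binary tree with $r$ nodes,
with an independent random function from $2b$ bits to $b$ bits at each
node. Then $q$ queries find a collision with probability at most
$(br)^{O(r)}\,q/2^{b/2}$.
\end{theorem}

Hence ABR withstands $2^{b/2}/b^{O(1)}$ queries at every fixed height.

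\paragraph{Techniques}
An ideal primitive is a random table, and the state in \eqref{eq:chain}
is an xor of table entries. This is the setting of simple tabulation
hashing, where a key consists of $c$ characters and is hashed to the xor
of their entries. P\v{a}tra\c{s}cu and Thorup~\cite{PT12} control its
dependencies by revealing the entries one at a time and charging each key
to the last of its characters. The keys charged to one character form a
\emph{group}. Within a group, one character fewer varies, so induction
bounds its contribution to a bin. Fresh randomness ensures that few
groups contribute at all. The result is a loss of one logarithmic factor
per character. An induction of the same kind underlies the inequality of
Kim and Vu~\cite{KV00}.

We use this argument with queries as characters, and with pairs of
colliding computations as keys. Our adversary chooses which entries are
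revealed, and in what order. We therefore strengthen the induction, so
that it also covers keys in which some characters are possible outcomes
of queries not yet made. In the base case all characters are of this
kind, and nothing random is left.

Charging a collision to its last query is standard in this
area~\cite{Ste07,RS08b,DDN22}. It has usually required a separate
analysis of each partial configuration, by hand or by computer; here the
induction treats them all at once. Two devices in our constructions are
due to Stam~\cite{Sta08}: evaluating a polynomial at the answer of the
primitive, and copying surplus input bits to the digest. For $r\le 2$,
our chains are close relatives of his constructions.

\paragraph{Limitations}
We do not treat primitives with $b<\sigma$, and we claim no property
other than collision resistance. Our bounds are asymptotic, and the
losses are too large to be useful at practical block sizes. We leave open
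whether the loss can be made polynomial in both $n$ and $r$.

\paragraph{Notation}
Logarithms are binary. We identify $\kappa$-bit strings with the field
$\F=\mathrm{GF}(2^\kappa)$, so that addition is xor. We may assume that
the adversary is deterministic, and that it never makes a query whose
answer it already knows. The \emph{history} at time $t$ consists of the
first $t$ queries and their answers.

\section{Concentration under Adaptive Queries}\label{sec:conc}

This section proves the concentration bound in an abstract form that does
not mention hashing.

\subsection{Characters, Lines and Keys}

Let $\Omega$ be a finite set of \emph{characters}. In the applications, a
character records one query together with its answer. Let $\cL$ be a
family of subsets of $\Omega$, called \emph{lines}, whose union is
$\Omega$. The intuition is that the adversary can choose the line on
which its next character lies, but has no control over the position on
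that line.

Formally, a random sequence $\omega_1,\omega_2,\dots$ of at most $q$
characters is \emph{$p$-spread} if for every $t$, every history at time
$t-1$, and every $X\subseteq\Omega$,
\[
  \Pr[\omega_t\in X\mid\text{history}]\ \le\
  p\cdot\max_{\Lambda\in\cL}|X\cap\Lambda| .
\]
We write $Q_t$ for the set of characters seen by time $t$, and $Q=Q_q$.

A \emph{key} is a tuple of $c\ge1$ characters, not necessarily distinct.
A set of keys $S\subseteq\Omega^c$ is \emph{$D$-bounded} if
$|S\cap(\Lambda_1\times\dots\times\Lambda_c)|\le D$ for all lines
$\Lambda_1,\dots,\Lambda_c$.

\begin{theorem}\label{thm:conc}
Consider a $p$-spread sequence and a fixed $D$-bounded set
$S\subseteq\Omega^c$. Let $K\ge1$ be an integer, let $L\ge 2cK$, and put
$\mu=pqDL^c$. Then
\begin{equation}\label{eq:many}
  \Pr\big[\,|S\cap Q^c|>DL^c\,\big]\ \le\ (|\cL|+1)^c\,\mu^{K+1}.
\end{equation}
If $K\ge c\lg(|\cL|+1)$, we also have
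\begin{equation}\label{eq:any}
  \Pr\big[\,S\cap Q^c\neq\emptyset\,\big]\ \le\ 2\mu .
\end{equation}
\end{theorem}

\subsection{Bounding the Groups}

A \emph{pattern} $\pi$ either assigns a line to each of the $c$ positions
or declares the position \emph{open}, so there are $(|\cL|+1)^c$
patterns. Let $N_t(\pi)$ count the keys of $S$ that lie on the assigned
lines and have characters from $Q_t$ in the open positions. A pattern
with $j$ open positions is \emph{overfull} at time $t$ if
$N_t(\pi)>DL^j$.

A pattern without open positions is never overfull, since $S$ is
$D$-bounded. Every other pattern starts with $N_0(\pi)=0$. For such a
pattern and a character $\omega$, we define the \emph{group}
$G_t(\pi,\omega)$. It consists of the keys of $S$ that lie on the
assigned lines, have characters from $Q_{t-1}\cup\{\omega\}$ in the open
positions, and have $\omega$ in at least one open position. Then
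\begin{equation}\label{eq:increment}
  N_t(\pi)-N_{t-1}(\pi)\ \le\ |G_t(\pi,\omega_t)| .
\end{equation}

The next lemma bounds all the groups along a line together. It therefore
limits both the size of a group and the chance of meeting a nonempty one.

\begin{lemma}\label{lem:groups}
Suppose no pattern is overfull at time $t-1$. If $\pi$ has $j\ge1$ open
positions, then for every line $\Lambda$,
\[
  \sum_{\omega\in\Lambda}|G_t(\pi,\omega)|\ \le\ DL^j/K .
\]
\end{lemma}

\begin{proof}
Consider $\omega\in\Lambda$ and a key $w\in G_t(\pi,\omega)$. Let $I$ be
the set of open positions where $w$ has the character $\omega$. Since $I$
is nonempty, the pair $(I,w)$ determines $\omega$.

Let $\pi_I$ be obtained from $\pi$ by assigning $\Lambda$ to all
positions in $I$. In the remaining open positions, $w$ has characters
from $Q_{t-1}$. Hence $w$ is counted by $N_{t-1}(\pi_I)$, which is at
most $DL^{j-|I|}$. Summing over $I$, the total is at most
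\[
  \sum_{i=1}^j\binom ji DL^{j-i}
  \ =\ DL^j\Big(\big(1+\tfrac1L\big)^j-1\Big)
  \ \le\ DL^j\cdot\frac{2j}{L}\ \le\ \frac{DL^j}{K}.
\]
The first inequality uses $e^x-1\le2x$ for $0\le x\le1$.
\end{proof}

\subsection{Counting the Hits}

We now prove Theorem~\ref{thm:conc}. Let $\pi$ have $j\ge1$ open
positions. We say that time $t$ is a \emph{hit} for $\pi$ if no pattern
is overfull at time $t-1$ and $G_t(\pi,\omega_t)\neq\emptyset$.

Fix a history at time $t-1$ with no overfull pattern. It determines the
set $X$ of characters $\omega$ with $G_t(\pi,\omega)\ne\emptyset$. By
Lemma~\ref{lem:groups}, $X$ meets every line in at most $DL^c$
characters. Thus, whatever the history, time $t$ is a hit with
probability at most $pDL^c$. It follows that for every $k\ge1$,
\begin{equation}\label{eq:hits}
  \Pr[\pi\text{ has at least $k$ hits}]\ \le\ \binom qk(pDL^c)^k
  \ \le\ \mu^k .
\end{equation}

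Suppose some pattern becomes overfull. Let $t$ be the first time this
happens, and let $\pi$ be such a pattern, with $j\ge1$ open positions. Up
to and including time $t$, every increase of its count is a hit. Each
character lies on a line, so by \eqref{eq:increment} and
Lemma~\ref{lem:groups}, each increase is at most $DL^j/K$. As the count
exceeds $DL^j$, there were at least $K+1$ hits. A union bound over the
patterns gives
\begin{equation}\label{eq:overfull}
  \Pr[\text{some pattern becomes overfull}]\ \le\
  (|\cL|+1)^c\mu^{K+1}.
\end{equation}
The pattern with all positions open counts $S\cap Q^c$, so this proves
\eqref{eq:many}.

For \eqref{eq:any} we may assume $\mu\le1/2$. The right side of
\eqref{eq:overfull} is then at most $2^K\mu^{K+1}\le\mu$. If no pattern
becomes overfull and $S\cap Q^c$ is nonempty, then the pattern with all
positions open has a hit. By \eqref{eq:hits}, this has probability at
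most $\mu$. Adding the two bounds proves Theorem~\ref{thm:conc}.

\section{The Polynomial Chain}\label{sec:poly}

Throughout this section, $1\le\kappa<n$ and $\kappa\le b$. Let
$e=\lceil n/\kappa\rceil-1$. We pad a block $x\in\bits{n-\kappa}$ with
zeros and read it as $(x^{(1)},\dots,x^{(e)})\in\F^e$. Let $d$ be the odd
number in $\{e+4,e+5\}$, so that $5\le d\le3n$. Define
\[
  P(u,x,y)\ =\ uy+x^{(1)}y^3+\dots+x^{(e)}y^{e+2}+y^d .
\]

On input $(u,x)$, the polynomial chain calls the primitive and sets
\[
  y=u+(\text{the first $\kappa$ bits of the answer}),\qquad z=P(u,x,y).
\]
For a cipher, the first $b$ bits of $(u,x)$ form the plaintext and the
rest form the key. In particular, $u$ is part of the plaintext. All $r$
calls go to the same primitive.

\subsection{Queries and Lines}

A character is a tuple $(u,x,y,z)\in\F\times\bits{n-\kappa}\times\F\times\F$,
and $(u,x)$ is its \emph{input}. A query in either direction reveals an
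input together with its answer, and so it defines a character.

For $\alpha\in\{0,1\}$, $\beta,\gamma\in\F$ and $x\in\bits{n-\kappa}$, we
have the line $\{(\alpha y+\beta,\,x,\,y,\,Z(y)) \mid y\in\F\}$, where
\begin{equation}\label{eq:Z}
  Z(y)\ =\ \gamma+P(\alpha y+\beta,x,y)
  \ =\ \gamma+\beta y+\alpha y^2+x^{(1)}y^3+\dots+x^{(e)}y^{e+2}+y^d .
\end{equation}
The lines with $\alpha=0$ partition $\Omega$, and
$|\cL|\le2^{n+\kappa+1}\le2^{2n}$. On a given line, a character is
determined by its $y$. Note that $\alpha$, $\beta$ and $x$ can be read off
the nonconstant terms of $Z$.

\begin{lemma}\label{lem:spread}
If $q\le2^{\kappa-1}$, the characters of the queries form a
$2^{1-\kappa}$-spread sequence.
\end{lemma}

\begin{proof}
Given the history, the next answer is uniform among at least
$2^b-q\ge2^{b-1}$ strings.

A forward query $(u,x)$ gives a character on the line with parameters
$\alpha=0$, $\beta=u$, $\gamma=0$ and $x$. Each value of $y$ arises from at
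most $2^{b-\kappa}$ answers, so each character has probability at most
$2^{1-\kappa}$.

In an inverse query, let $\beta$ be the first $\kappa$ bits of the chosen
ciphertext. Then $u=y+\beta$, and only $b-\kappa$ bits of $x$ are unknown.
Hence the character lies on one of $2^{b-\kappa}$ known lines with
$\alpha=1$. It determines the answer, so each character has probability at
most $2^{1-b}$. A set $X$ therefore has probability at most
$2^{b-\kappa}\cdot2^{1-b}\cdot\max_\Lambda|X\cap\Lambda|$.
\end{proof}

\subsection{From Collisions to Obstructions}

A \emph{walk} of length $j$ is a sequence of characters
$(u_i,x_i,y_i,z_i)$, $i=1,\dots,j$, that satisfies \eqref{eq:chain} for
$1\le i<j$, with $y_0=0$. Its \emph{end} is the pair $(y_{j-1}+z_j,\ y_j)$.
Hashing a message traces out a walk of length $r$ whose end is the
digest.

An \emph{obstruction} of length $j$ is a pair of walks of length $j$ that
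have the same end, and whose last characters have different inputs. We
view it as a key with $2j$ characters, and we use primes for the second
walk. The next lemma holds for both versions of the chain.

\begin{lemma}\label{lem:obstruction}
If two distinct messages have the same digest, then for some $j\le r$,
the first $j$ characters of their walks form an obstruction.
\end{lemma}

\begin{proof}
The inputs determine the message, so there is a last step $j$ at which
the inputs differ. At each step $i>j$, the two walks have the same
character. Suppose their first $i$ characters have the same end, where
$i>j$. From $z_i=z'_i$ we get $y_{i-1}=y'_{i-1}$. We also have $u_i=u'_i$,
and $(u_i,y_{i-1})$ is the end of the first $i-1$ characters. Descending
from $i=r$, we find that the ends agree after $j$ steps.
\end{proof}

\subsection{Counting Obstructions on Fixed Lines}

We use the following standard fact, whose proof is recalled in
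Appendix~\ref{app:zeros}.

\begin{fact}\label{fact:zeros}
Give the variables $X_1,\dots,X_k$ positive integer weights. Suppose that
for each $i$, the polynomial $g_i\in\F[X_1,\dots,X_k]$ is a nonzero
multiple of $X_i^{d_i}$ by a scalar, plus terms of smaller weighted
degree. Then $g_1,\dots,g_k$ have at most $d_1\cdots d_k$ common zeros.
\end{fact}

\begin{lemma}\label{lem:bounded}
The set of obstructions of length $j$ is $d^{2j}$-bounded.
\end{lemma}

\begin{proof}
Fix a line for each of the $2j$ characters. Write $\alpha_i,\beta_i,Z_i$
for the parameters and the polynomial of the $i$-th line in the first
walk, and $\alpha'_i,\beta'_i,Z'_i$ in the second. An obstruction on these
lines is determined by its $y$-values. Equal ends force $y'_j=y_j$, so
there are $2j-1$ unknowns.

Suppose that $Z_j+Z'_j$ is constant. By \eqref{eq:Z}, the two last lines
then have the same $\alpha$, $\beta$ and $x$. As $y_j=y'_j$, the last
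inputs are equal, and there is no obstruction.

Otherwise $Z_j+Z'_j$ has some degree $d'$ with $1\le d'<d$. The unknowns
satisfy the $2j-1$ equations
\begin{align*}
  Z_i(y_i)+y_{i-1}+\alpha_{i+1}y_{i+1}+\beta_{i+1}&=0 &&(1\le i<j),\\
  Z'_i(y'_i)+y'_{i-1}+\alpha'_{i+1}y'_{i+1}+\beta'_{i+1}&=0 &&(1\le i<j),\\
  (Z_j+Z'_j)(y_j)+y_{j-1}+y'_{j-1}&=0 .
\end{align*}
Give weight $2$ to the common unknown $y_j=y'_j$, and weight $1$ to the
others. Since $d>2$, each equation has a unique heaviest monomial, namely
$y_i^d$, $(y'_i)^d$ and $y_j^{d'}$, respectively. By
Fact~\ref{fact:zeros}, there are at most $d^{2j-2}d'$ solutions.
\end{proof}

\begin{proposition}\label{prop:chain}
For any $r\ge1$, the probability that $q$ queries yield all characters of
some obstruction of length at most $r$ is at most
$(15nr)^{4r}\,q/2^\kappa$.
\end{proposition}

\begin{proof}
We may assume $q\le2^{\kappa-1}$, as the bound otherwise exceeds $1$. For
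each length $j$, apply Theorem~\ref{thm:conc} with
\[
  c=2j,\qquad p=2^{1-\kappa},\qquad D=(3n)^{2j},\qquad
  K=6nj,\qquad L=24nj^2 .
\]
This is justified by Lemmas~\ref{lem:spread} and~\ref{lem:bounded}, and
$K\ge c\lg(|\cL|+1)$ because $|\cL|\le2^{2n}$. By \eqref{eq:any}, length
$j$ contributes at most $4(72n^2j^2)^{2j}q/2^\kappa$. These terms more
than double with each increase of $j$. Their sum is therefore at most
$8(72n^2r^2)^{2r}q/2^\kappa\le(15nr)^{4r}q/2^\kappa$.
\end{proof}

By Lemma~\ref{lem:obstruction}, the proposition bounds the probability of
finding a collision in any polynomial chain with at most $r$ calls.

\section{Arbitrary Parameters}\label{sec:params}

We now derive Theorem~\ref{thm:main}. Note that $\sigma<n$. We will pick
an integer $\kappa\le\sigma$, so that $\kappa<n$, $\kappa\le b$ and
$2\kappa\le s$. If our choice gives $\kappa<1$, then $\sigma$ is within the
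allowed loss $\delta$ and there is nothing to prove.

We copy $s-2\kappa$ bits of the message to the digest. Two colliding
messages agree on these bits, so it remains to hash the other $m+2\kappa$
bits down to $2\kappa$ bits. A chain with $\rho$ calls takes
$\rho(n-\kappa)+\kappa$ bits, and thus it removes
\begin{equation}\label{eq:removed}
  \rho(n-\kappa)-\kappa
\end{equation}
bits. It is enough to remove at least $m$ bits in total, since unused
message bits can be set to zero. Let
$r_0=\big\lceil\sqrt{n/\lg n}\,\big\rceil$.

\paragraph{Few calls}
For $r<r_0$, we take $\kappa=\lfloor\sigma\rfloor$ and use a single
polynomial chain. By \eqref{eq:sigma} we have $(r+1)\kappa\le nr-m$, which
says that \eqref{eq:removed} is at least $m$ for $\rho=r$.
Proposition~\ref{prop:chain} gives
\[
  \delta=1+4r\lg(15nr)=O(r\lg n).
\]
In this range, $r\lg n\le\sqrt{n\lg n}$.

\paragraph{Many calls}
For $r\ge r_0$, we take $\kappa=\lfloor\sigma-n/r_0\rfloor$. Write $r$ as a
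sum of integers $\rho$ with $r_0\le\rho<2r_0$, and use one polynomial chain
for each term. The chain with $\rho$ calls removes
\[
  \rho(n-\kappa)-\kappa\ \ge\ \rho(n-\sigma)+\rho n/r_0-\kappa
  \ \ge\ \rho(n-\sigma)\ >\ 0
\]
bits. We apply the chains one after the other, each to the digest of the
previous chain followed by new message bits. Together they remove at
least $r(n-\sigma)\ge m$ bits.

Given two colliding messages, consider the last chain that receives
different inputs for them. Its two digests are equal, so we have a
collision in a chain with fewer than $2r_0$ calls.
Lemma~\ref{lem:obstruction} and Proposition~\ref{prop:chain} give
\[
  \delta=1+n/r_0+8r_0\lg(30nr_0)=O(\sqrt{n\lg n}).
\]
In this range, $\sqrt{n\lg n}\le r\lg n$. This completes the proof of
Theorem~\ref{thm:main}.

\section{The Birthday Bound}\label{sec:xor}

We turn to the xor chain and Theorem~\ref{thm:xor}. The construction
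contains no polynomials, but the analysis does. We keep the characters,
walks and obstructions of Section~\ref{sec:poly}, and we use only the
lines with $\alpha=0$. A query $f_i(u,x)=(y,z)$ gives the character
$(u,x,y,z)$. Its $2^{2\kappa}$ equally likely outcomes are partitioned
among $2^\kappa$ lines, one for each $\gamma$. Hence the sequence of
characters is $2^{-\kappa}$-spread.

Our plan is to show that each query has only $q\cdot(nr)^{O(r)}$ answers
that would complete an obstruction.

\subsection{Obstructions with a Missing Query}

By Lemma~\ref{lem:obstruction}, a collision gives an obstruction of some
length $j$ whose characters at step $i$ come from queries to $f_i$.
Consider the last of these queries to be made, say to $f_i$ on input $a$.
By symmetry, it supplies step $i$ of the first walk. We call it
\emph{shared} if it also supplies step $i$ of the second walk. This
requires $i<j$, since the last inputs differ. In every case, the last
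character of the second walk was seen earlier.

A \emph{type} specifies $j$, $i$, $a$, whether the query is shared, and a
value $y^*\in\F$. For each type we define a set $S$ of keys. A key lists
the characters of both walks, except the one or two supplied by the
missing query. It belongs to $S$ if some answer to that query completes
it to an obstruction with $y_j=y^*$. For a shared query, we also require
$z_j\ne z'_j$.

\begin{lemma}\label{lem:unique}
For each type, a key of $S$ is completed in this way by only one answer
$(y_i,z_i)$.
\end{lemma}

\begin{proof}
Equality of the ends means that $y_j=y'_j$ and
\begin{equation}\label{eq:ends}
  y_{j-1}+y'_{j-1}=z_j+z'_j .
\end{equation}
If $i=j$, then $y_i=y^*$, and \eqref{eq:ends} gives $z_i$.

If $i<j$, then $z_i=u_{i+1}+y_{i-1}$. For $i\le j-2$ we also have
$y_i=u_{i+2}+z_{i+1}$. For $i=j-1$ and a query that is not shared,
\eqref{eq:ends} gives $y_i$. For $i=j-1$ and a shared query,
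\eqref{eq:ends} forces $z_j=z'_j$, so $S$ is empty.
\end{proof}

\begin{lemma}\label{lem:type-bounded}
For each type, $S$ is $d^{2r}$-bounded.
\end{lemma}

\begin{proof}
Fix a line for each position of the key. Since $\alpha=0$, these lines and
the type fix all $u_k$ and $u'_k$. As before, it suffices to count the
possible $y$-values. At each step $k<j$ that is not supplied by the
missing query, the first walk satisfies
\begin{equation}\label{eq:step}
  y_{k-1}=u_{k+1}+Z_k(y_k),
\end{equation}
and the second walk satisfies the primed version. Read forwards, this
equation leaves at most $d$ choices for $y_k$ given $y_{k-1}$. Read
backwards, it determines $y_{k-1}$ from $y_k$. Recall that $y_0=y'_0=0$
and $y_j=y'_j=y^*$.

\case{Case 1: $i=j$}
Reading both walks forwards gives at most $d^{2j-2}$ keys.

\case{Case 2: $i<j$ and the query is not shared}
Reading forwards gives at most $d^{i-1}d^{j-1}$ choices for
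$y_1,\dots,y_{i-1}$ and $y'_1,\dots,y'_{j-1}$. The right side of
\eqref{eq:ends} is the constant $h=Z_j(y^*)+Z'_j(y^*)$, so $y_{j-1}$ is
determined. Reading backwards determines $y_{j-2},\dots,y_i$.

\case{Case 3: the query is shared}
Reading forwards gives at most $d^{2i-2}$ choices for the $y$-values
before step $i$. Define $h$ as in Case 2. If $h=0$, there are no keys on
these lines, so assume $h\neq0$.

Put $\tau=y_{j-1}$, so that $y'_{j-1}=\tau+h$. Reading backwards, we get
$y_k=W_k(\tau)$ and $y'_k=W'_k(\tau)$ for $i\le k<j$, where $W_k$ and $W'_k$
are monic polynomials of degree $d^{j-1-k}$.

We claim that $W_k\ne W'_k$. This holds for $k=j-1$. Suppose it holds for
some $k>i$, and let $g$ be the common degree. We have
\[
  W_k^d+(W'_k)^d=(W_k+W'_k)\sum_{l=0}^{d-1}W_k^{\,l}\,(W'_k)^{d-1-l}.
\]
The sum consists of an odd number of monic polynomials of degree
$(d-1)g$, so the product has degree at least $(d-1)g$. By \eqref{eq:Z},
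neither $Z_k$ nor $Z'_k$ has a term of degree $d-1$. All other
contributions to $W_{k-1}+W'_{k-1}$ thus have degree at most $(d-2)g$, and
the claim follows.

Since the query is shared, $\tau$ is a root of the nonzero polynomial
$W_i+W'_i$. This leaves at most $d^{j-1-i}$ choices for $\tau$, and at most
$d^{2r}$ keys in total.
\end{proof}

\subsection{Counting the Dangerous Answers}

Set $K=10nr$, $L=40nr^2$, $B=(dL)^{2r}$ and $\mu_0=qB/2^\kappa$. We will
bound the collision probability by $4\mu_0^2$. This proves
Theorem~\ref{thm:xor}, because
$4B^2\le4(120n^2r^2)^{4r}\le(15nr)^{8r}$. We may assume $\mu_0\le1/2$.

There are at most $2r^22^{n+\kappa}\le2^{3nr}$ types. The keys of each type
have some length $c$ with $1\le c\le2r$, and $(|\cL|+1)^c\le2^{6nr}$. By
Lemma~\ref{lem:type-bounded} and \eqref{eq:many}, the probability that
some type has $|S\cap Q^c|>B$ is at most
\[
  2^{9nr}\mu_0^{10nr+1}\ \le\ \mu_0^2 .
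\]
Also, the probability that two distinct queries get the same answer is at
most $q^2/2^{2\kappa}$.

Now consider the query at time $t$. It fixes $i$ and $a$. Call a type
\emph{relevant} if it has these values of $i$ and $a$, and its $y^*$ is the
$y$-value of a character in $Q_{t-1}$. At most $2rq$ types are relevant.
Call an answer \emph{dangerous} if it completes a key of
$S\cap Q_{t-1}^c$ for some relevant type. As long as every type has
$|S\cap Q_{t-1}^c|\le B$, Lemma~\ref{lem:unique} shows that at most $2rqB$
answers are dangerous.

Suppose the adversary finds a collision and no two queries get the same
answer. The two last characters of the obstruction have different inputs
and equal $y$-values, so $z_j\ne z'_j$. Hence the last query of the
obstruction received a dangerous answer. The collision probability is
therefore at most
\[
  \mu_0^2+\frac{q^2}{2^{2\kappa}}+q\cdot\frac{2rqB}{2^{2\kappa}}
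  \ \le\ 4\mu_0^2 .
\]
This completes the proof of Theorem~\ref{thm:xor}.

\section{Tree Hashing}\label{sec:tree}

The ABR mode~\cite{ABR21} works on a rooted tree in which every internal
node has two children. Node $v$ has its own random function $f_v$ from two
$b$-bit blocks to one. A leaf applies $f_v$ to two message blocks and
outputs the answer. An internal node takes the outputs $o_L,o_R$ of its
children and one message block $x_v$, and it outputs
\[
  f_v(x_v\oplus o_L,\ x_v\oplus o_R)\oplus o_R .
\]
The digest is the output of the root. A tree with $r$ nodes hashes
$(3r+1)/2$ blocks.

\paragraph{Lines}
Let $\kappa=b/2$, so that inputs lie in $\F^4$ and answers in $\F^2$. We may
assume $r\le2^\kappa$, as Theorem~\ref{thm:abr} is otherwise trivial, and we
name the nodes by distinct elements of $\F$. A character consists of a
node, an input and an answer. For a node $v$, an input
$a=(a_1,\dots,a_4)$ and $\gamma\in\F$, we have the line of characters at
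$(v,a)$ whose answer has the form $(y,\ \gamma+Z_{v,a}(y))$, where
\[
  Z_{v,a}(y)=a_1y+a_2y^2+a_3y^3+a_4y^4+vy^5+y^7 .
\]
The outcomes of a query are partitioned among $2^\kappa$ lines, so the
sequence of characters is $2^{-\kappa}$-spread. There are at most $2^{3b}$
lines.

\begin{lemma}\label{lem:six}
Consider two lines with $(v,a)\ne(v',a')$. At most $6$ pairs of
characters, one from each line, have answers with a prescribed xor.
\end{lemma}

\begin{proof}
The first coordinate of the xor says that $y=y'+h$ for a constant $h$.
The second prescribes the value of $Z_{v,a}(y'+h)+Z_{v',a'}(y')$. This
polynomial in $y'$ has degree at most $6$, and its coefficient of degree
$6$ is $h$. If $h=0$, it is still nonconstant, because $(v,a)\ne(v',a')$.
\end{proof}

\paragraph{Obstructions}
An \emph{evaluation} at $v$ assigns to each node in the subtree of $v$ a
character of that node. This defines the outputs, bottom up. We require
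that at each internal node, the two input blocks have the same xor as the
outputs of the two children. An \emph{obstruction} at $v$ is a pair of
evaluations that have the same output at $v$, but different inputs at $v$.

Every collision contains an obstruction. To see this, take a lowest node
$v$ whose two outputs agree while the message blocks in its subtree
differ. If $v$ is a leaf, its inputs differ. If $v$ is internal and its
inputs agree, then its answers agree. It follows in turn that $o_R$, $x_v$
and $o_L$ agree. One of the children then contradicts the choice of $v$.

\begin{lemma}\label{lem:tree-bounded}
The set of obstructions at any node $v$ is $6^r$-bounded.
\end{lemma}

\begin{proof}
Fix a line for each position. We may assume that each line belongs to the
correct node, since otherwise there are no keys. The lines then fix all
inputs. Let $I(v)$ be the number of internal nodes in the subtree of $v$.

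We claim that in one evaluation, there are at most $6^{I(v)}$ choices for
the characters strictly below $v$. This is trivial at a leaf. At an
internal node, induction gives at most $6^{I(v)-1}$ choices for the
characters strictly below the two children. Given these, the output of
each child is its answer xored with a constant. The input at $v$ thus
prescribes the xor of the two answers, and Lemma~\ref{lem:six} leaves at
most $6$ choices for them.

For an obstruction, first choose the characters strictly below $v$ in both
evaluations. Equality of the outputs then prescribes the xor of the two
answers at $v$. The inputs at $v$ differ, so Lemma~\ref{lem:six} applies
once more. The total is at most $6^{2I(v)+1}\le6^r$.
\end{proof}

An obstruction has $c\le2r$ characters, so we can apply \eqref{eq:any}
with $K=8br$ and $L=32br^2$. Summing over the nodes, the collision
probability is at most
\[
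  2r\cdot6^r(32br^2)^{2r}\cdot q/2^{b/2}.
\]
This proves Theorem~\ref{thm:abr}.

\appendix

\section{Counting Common Zeros}\label{app:zeros}

\begin{proof}[Proof of Fact~\ref{fact:zeros}]
Let $V\subseteq\F^k$ be the set of common zeros. The functions from $V$ to
$\F$ form a vector space of dimension $|V|$. Since $\F$ is finite, each of
them is given by a polynomial.

On $V$, the equation $g_i=0$ rewrites any monomial divisible by
$X_i^{d_i}$ as a combination of monomials of smaller weighted degree.
Weighted degrees are nonnegative integers, so repeated rewriting ends.
Hence the space is spanned by the monomials in which each $X_i$ has
exponent less than $d_i$, and there are $d_1\cdots d_k$ of these.
\end{proof}

\end{document}
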